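\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\Mod}{\mbox{-}\mathrm{Mod}}
\newcommand{\fmod}{\mbox{-}\mathrm{mod}}

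\begin{document}

\title[Pre-weight structures and unbounded complexes]{Pre-weight structures and unbounded complexes of coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the unbounded derived category of coherent sheaves on a noetherian scheme with the derived category of complexes having coherent cohomology. We prove that the natural functor between them is full, or dense, if and only if the scheme is regular of finite dimension. The analogous result holds for Noether algebras and for left artinian rings. This answers a question of Positselski and Schn\"urer for these three classes. In contrast, the bounded-below version of the functor is an equivalence whenever a dualizing complex exists. For Gorenstein affine varieties with non-isolated singularities, the unbounded functor is not even faithful. The main tool is a criterion valid in any locally noetherian Grothendieck category: the functor is an equivalence exactly when its target carries the standard pre-weight structure.
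\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a locally noetherian Grothendieck category, and let $\A$ be its subcategory of noetherian objects. The main examples are $\coh \X\subseteq \Qcoh \X$ for a noetherian scheme $\X$, and $R\fmod\subseteq R\Mod$ for a left noetherian ring $R$. Write $\D_\A(\G)$ for the full subcategory of the unbounded derived category $\D(\G)$ consisting of complexes with cohomology in $\A$. The inclusion of $\A$ induces a triangle functor
$$\Phi\colon \D(\A)\longrightarrow \D_\A(\G).$$
It restricts to functors $\Phi^b$, $\Phi^-$ and $\Phi^+$ on bounded, bounded-above and bounded-below complexes.

It is classical that $\Phi^b$ and $\Phi^-$ are equivalences; see \cite[Expos\'e~II, 2.2.2]{SGA6} and \cite[Section~12]{Kel}. The proof builds a noetherian subcomplex by descending induction on the degree. For a complex that is unbounded above, this induction has no starting point.

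Positselski and Schn\"urer \cite{PS} ask whether $\Phi$ is fully faithful, and whether it is an equivalence. They settle two cases. If the global dimension is finite, then $\Phi$ is an equivalence. If $R$ is a quasi-Frobenius ring of infinite global dimension, then $\Phi$ is not full. To our knowledge these are the strongest results available, and they leave open, for example, all singular varieties of positive dimension.

Our first result answers the question for every noetherian scheme and for two large classes of rings; see Theorem~\ref{thm:main}. A \emph{Noether algebra} is a ring that is module-finite over a central noetherian subring.

\vskip 5pt

\noindent {\bf Theorem A.}\; \emph{Let $\G=\Qcoh\X$ for a noetherian scheme $\X$, or let $\G=R\Mod$ for a Noether algebra or a left artinian ring $R$. Then the following conditions are equivalent: $\Phi$ is full; $\Phi$ is dense; $\Phi$ is an equivalence; $\G$ has finite global dimension. For $\G=\Qcoh \X$, the last condition means that $\X$ is regular of finite Krull dimension.}

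\vskip 5pt

In particular, every singular noetherian scheme carries a complex with coherent cohomology that is not isomorphic in the derived category to a complex of coherent sheaves.

Singularities do not have this effect on bounded-below complexes; see Theorem~\ref{thm:dualizing}. The following result applies to all schemes of finite type over a field or over $\mathbb{Z}$. Its hypothesis cannot be dropped, even in dimension one; see Example~\ref{exm:bad}.

\vskip 5pt

\noindent {\bf Theorem B.}\; \emph{Let $\X$ be a noetherian scheme with a dualizing complex. Then $\Phi^+\colon \D^+(\coh\X)\rightarrow \D^+_{\coh}(\Qcoh\X)$ is an equivalence. The same holds for a Noether algebra over a commutative ring with a dualizing complex.}

\vskip 5pt

Faithfulness fails as well; see Theorem~\ref{thm:unfaithful}. The hypothesis below holds for every Gorenstein affine variety with non-isolated singularities.

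\vskip 5pt

\noindent {\bf Theorem C.}\; \emph{Let $R$ be a commutative Gorenstein ring of finite Krull dimension. Suppose that some singular prime of $R$ lies in two different maximal ideals. Then $\D(R\fmod)$ contains a nonzero morphism between two complexes with disjoint supports, and $\Phi$ sends it to zero.}

\vskip 5pt

The proofs use the \emph{pre-weight structures} of X.-W.~Chen \cite{Chen}, which axiomatize brutal truncation and generalize Bondarko's weight structures \cite{Bon}. We take two ideas from \cite{Chen}. First, every morphism from the bounded-below part of a pre-weight structure to its bounded-above part factors through a bounded object \cite[Lemma~2.7]{Chen}; this rests on \cite[Lemma~1.1]{JK}. Second, full faithfulness can be propagated outwards from the bounded part. In \cite[Theorem~5.7]{Chen}, this is done for pre-weight structures of finite dimension on categories with products and coproducts. Neither hypothesis is available here.

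The category $\D(\A)$ has brutal truncations, while $\D_\A(\G)$ has no evident ones. It turns out that this is the only obstruction; see Theorem~\ref{thm:criterion}.

\vskip 5pt

\noindent {\bf Theorem D.}\; \emph{Let $\G$ be any locally noetherian Grothendieck category. Then $\Phi$ is an equivalence if and only if it is dense, if and only if the complexes with cohomology in non-negative degrees and those with cohomology in non-positive degrees form a pre-weight structure on $\D_\A(\G)$. The same holds for $\Phi^+$ and $\D^+_\A(\G)$.}

\vskip 5pt

For an arbitrary noncommutative left noetherian ring, we obtain Theorem~D and sufficient conditions for the failure of fullness, but not the whole of Theorem~A; see Question~\ref{ques}.

The sections are arranged as follows. Section~\ref{sec:pws} recalls pre-weight structures and the factorization lemma. Theorem~D is proved in Section~\ref{sec:criterion}. In Section~\ref{sec:duality}, we construct pre-weight structures from dualities and deduce Theorem~B. Section~\ref{sec:rank} produces morphisms that factor through no bounded noetherian complex, which gives Theorem~A. Theorem~C is proved in Section~\ref{sec:faithful}.

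Complexes are cochain complexes, $\Sigma$ is the suspension, and ``dense'' means essentially surjective. Smart truncations are written $\tau$ and brutal ones $\sigma$. Modules are left modules unless stated otherwise.

\section{Pre-weight structures}\label{sec:pws}

In this section, we recall the factorization property of pre-weight structures and collect the classical facts on $\Phi$ that we need.

For full subcategories $\mathcal{X}$ and $\mathcal{Y}$ of a triangulated category $\T$, let $\mathcal{X}\ast\mathcal{Y}$ consist of the objects $Z$ admitting an exact triangle $X\rightarrow Z\rightarrow Y\rightarrow \Sigma X$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$. The following notion is \cite[Definition~2.2]{Chen}.

\begin{defn}
A \emph{pre-weight structure} on $\T$ is a pair $(\U_{\geq 0},\U_{\leq 0})$ of extension-closed full additive subcategories such that $\Sigma^{-1}\U_{\geq 0}\subseteq \U_{\geq 0}$, $\Sigma\U_{\leq 0}\subseteq \U_{\leq 0}$ and $\T=\U_{\geq 0}\ast\Sigma\U_{\leq 0}$.
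\end{defn}

Put $\U_{\geq m}=\Sigma^{-m}\U_{\geq 0}$ and $\U_{\leq m}=\Sigma^{-m}\U_{\leq 0}$. The subcategories
$$\U_+=\bigcup_m\U_{\geq m},\qquad \U_-=\bigcup_m\U_{\leq m},\qquad \U_b=\U_+\cap\U_-$$
are triangulated.

Part (1) below is \cite[Lemma~2.7]{Chen}. Part (2) tells us when such a factorization represents zero.

\begin{lem}\label{lem:factor}
Let $\T$ have a pre-weight structure, and let $X\in\U_+$ and $Y\in\U_-$.
\begin{enumerate}
\item Every morphism $f\colon X\rightarrow Y$ factors through an object of $\U_b$.
\item Let $\alpha\colon X\rightarrow B$ and $\beta\colon B\rightarrow Y$ satisfy $\beta\alpha=0$, with $B\in\U_b$. Then $\beta$ factors through a morphism $\gamma\colon B\rightarrow B'$ with $B'\in\U_b$ and $\gamma\alpha=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $W\rightarrow X$ be the fibre of $f$. Choose an exact triangle $W'\rightarrow W\rightarrow W''\rightarrow\Sigma W'$ with $W'\in\U_+$ and $W''\in\U_-$. Let $B$ be the cone of the composite $W'\rightarrow X$. Then $B\in\U_+$, and $f$ factors through $B$. The octahedral axiom gives an exact triangle $W''\rightarrow B\rightarrow Y\rightarrow \Sigma W''$, so that $B\in\U_-$.

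For (2), the morphism $\alpha$ factors through the fibre $F\in\U_-$ of $\beta$. By (1), it factors as $X\rightarrow B_1\rightarrow F\rightarrow B$ with $B_1\in\U_b$. Take $B'$ to be the cone of $B_1\rightarrow B$.
\end{proof}

From now on, $\G$ is a locally noetherian Grothendieck category and $\A$ is its Serre subcategory of noetherian objects. We use the following standard facts.
\begin{enumerate}
\item[(G1)] Every bounded-above complex in $\G$ with cohomology in $\A$ receives a quasi-isomorphism from a bounded-above complex in $\A$. The functors $\Phi^-$ and $\Phi^b$ are equivalences. See \cite[Section~12]{Kel} and \cite[Tag~0FCL]{Stacks}.
\item[(G2)] An object $S\in\G$ has injective dimension at least $i$ if and only if $\Ext^i_\G(M,S)\neq 0$ for some $M\in\A$. This is Baer's criterion.
\item[(G3)] Every complex in $\G$ has a K-injective resolution with injective terms \cite{Ser}.
\end{enumerate}
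The \emph{global dimension} of $\G$ is the supremum of the injective dimensions of its objects. For a noetherian scheme $\X$, we identify $\D(\Qcoh\X)$ with the derived category of complexes of $\mathcal{O}_\X$-modules having quasi-coherent cohomology \cite[Tag~09T4]{Stacks}.

In each of $\D(\A)$, $\D^+(\A)$, $\D_\A(\G)$ and $\D^+_\A(\G)$, the \emph{standard pair} $(\U_{\geq 0},\U_{\leq 0})$ consists of the complexes with cohomology in degrees $\geq 0$ and in degrees $\leq 0$, respectively. It satisfies every axiom of a pre-weight structure except possibly
\begin{align}\label{equ:dec}
\T=\U_{\geq 0}\ast\U_{\leq -1}.
\end{align}
Brutal truncation shows that (\ref{equ:dec}) holds in $\D(\A)$ and $\D^+(\A)$; compare \cite[Example~4.3]{Chen}. By (G1), every bounded-above object of $\D_\A(\G)$ also lies in $\U_{\geq 0}\ast\U_{\leq -1}$.

We record two consequences of (G1).

\begin{lem}\label{lem:minus}
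The following statements hold.
\begin{enumerate}
\item For $X\in\D^-(\A)$ and $Y\in\D(\A)$, the functor $\Phi$ is bijective on $\Hom(X,Y)$.
\item For $M\in\A$ and $S\in\G$, every morphism $M\rightarrow\Sigma^iS$ in $\D(\G)$ factors through $\Sigma^iN$ for a noetherian subobject $N\subseteq S$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose $n$ with $X\in\U_{\leq n}$. Replacing $Y$ by $\tau_{\leq n}Y$ changes neither Hom group, and (G1) applies.

For (2), use (G1) to represent the morphism by a roof $M\leftarrow V\rightarrow \Sigma^iS$ with $V$ a complex in $\A$. Let $N$ be the image of $V^{-i}\rightarrow S$.
\end{proof}

\section{A criterion for the equivalence}\label{sec:criterion}

In this section, we prove Theorem~D. The main step is Proposition~\ref{prop:cofinal}, which replaces the descending induction behind (G1) by an ascending one.

In the first three statements, we assume that \emph{the standard pair is a pre-weight structure on $\D^+_\A(\G)$}.

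\begin{lem}\label{lem:injective}
Let $C\in\D^+_\A(\G)$, and let $E\in\G$ be injective.
\begin{enumerate}
\item Every morphism $C\rightarrow E$ in $\D(\G)$ factors through a noetherian subobject of $E$.
\item Let $N_0\subseteq E$ be noetherian, and let $p\colon C\rightarrow E/N_0$ be a morphism in $\D(\G)$. Then the composite $C\rightarrow E/N_0\rightarrow E/N$ is zero for some noetherian $N$ with $N_0\subseteq N\subseteq E$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose an exact triangle $C'\rightarrow\tau_{\geq 0}C\rightarrow J\rightarrow\Sigma C'$ with $C'\in\U_{\geq 1}$ and $J\in\U_{\leq 0}$. The long exact cohomology sequence shows that $J$ is an object of $\A$ and that $H^0(C)\rightarrow J$ is a monomorphism.

Since $E$ is injective, we have $\Hom_{\D(\G)}(C,E)=\Hom_\G(H^0(C),E)$, and every morphism $H^0(C)\rightarrow E$ extends to $J$. So the given morphism factors through $J$, and hence through the image of $J$ in $E$.

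For (2), compose $p$ with the connecting morphism $E/N_0\rightarrow\Sigma N_0$, and complete the result to an exact triangle
$$N_0\longrightarrow C_1\longrightarrow C\longrightarrow\Sigma N_0.$$
Then $C_1\in\D^+_\A(\G)$. By (TR3), there is a morphism $q\colon C_1\rightarrow E$ whose composite with $E\rightarrow E/N_0$ is $C_1\rightarrow C\xrightarrow{p}E/N_0$. By (1), $q$ factors through a noetherian subobject $N$, which we may take to contain $N_0$. The composite $C\rightarrow E/N$ then vanishes on $C_1$, so it factors through $\Sigma N_0$. It is zero because $\Hom_{\D(\G)}(\Sigma N_0,E/N)=0$.
\end{proof}

The next lemma makes the lowest term of an injective complex noetherian.

\begin{lem}\label{lem:step}
Let $u\colon U\rightarrow I$ be a chain map between complexes concentrated in degrees $\geq 0$. Suppose that $U$ has terms in $\A$, and that $I$ has injective terms and cohomology in $\A$. Then $u$ is a composite of chain maps $U\rightarrow Y\xrightarrow{\pi}I$ with the following properties:
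\begin{enumerate}
\item $\pi$ is a quasi-isomorphism;
\item $Y$ is concentrated in degrees $\geq 0$, and $Y^i$ is injective for $i\geq 1$;
\item $\pi^0$ is the inclusion of a noetherian subobject of $I^0$.
\end{enumerate}
\end{lem}

\begin{proof}
We write morphisms in terms of elements. Let $C\in\D^+_\A(\G)$ be the cone of $u$, so that $C^i=U^{i+1}\oplus I^i$ and $d(y,x)=(-dy,uy+dx)$. For any noetherian $N\subseteq I^0$ containing $u(U^0)$, the rule $(y,x)\mapsto x+N$ on $C^0$ defines a chain map $p\colon C\rightarrow I^0/N$. By Lemma~\ref{lem:injective}(2), we may choose $N$ such that $p$ is zero in $\D(\G)$.

Take an injective resolution
$$0\longrightarrow I^0/N\stackrel{\iota}\longrightarrow E^1\longrightarrow E^2\longrightarrow\cdots.$$
Then $\iota p$ is null-homotopic. Write a null-homotopy as $(h^{i+1},g^i)\colon U^{i+1}\oplus I^i\rightarrow E^i$ for $i\geq 1$. Its defining equations are
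\begin{align*}
g^1dx&=\iota(x+N)\quad (x\in I^0), & h^2d&=g^1u,\\
g^{i+1}d+dg^i&=0, & h^{i+2}d&=g^{i+1}u+dh^{i+1}\qquad (i\geq 1).
\end{align*}

Put $Y^0=N$, $Y^1=I^1$ and $Y^i=I^i\oplus E^{i-1}$ for $i\geq 2$. The differential is the restriction of $d_I$ on $Y^0$, is $x\mapsto(dx,g^1x)$ on $Y^1$, and is $(x,e)\mapsto(dx,g^ix+de)$ on $Y^i$ for $i\geq 2$. The two equations on the left show that $Y$ is a complex. The two on the right show that we get a chain map $U\rightarrow Y$ by taking $u$ in degrees $0$ and $1$, and $(u,h^i)$ in degrees $i\geq 2$. Its composite with the evident projection $\pi\colon Y\rightarrow I$ is $u$.

The kernel of $\pi$ is the complex $E^1\rightarrow E^2\rightarrow\cdots$ starting in degree $2$, and the cokernel of $\pi$ is $I^0/N$ in degree $0$. Each has a single cohomology object, namely $I^0/N$. The equation $g^1dx=\iota(x+N)$ says that the composite of connecting morphisms
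$$H^0(\operatorname{Cok}\pi)\longrightarrow H^1(\operatorname{Im}\pi)\longrightarrow H^2(\operatorname{Ker}\pi)$$
is an isomorphism. Hence the cone of $\pi$ is acyclic.
\end{proof}

\begin{prop}\label{prop:cofinal}
Let $u\colon U\rightarrow I$ be a chain map between bounded-below complexes. Suppose that $U$ has terms in $\A$, and that $I$ has injective terms and cohomology in $\A$. Then $u$ is a composite of chain maps $U\rightarrow V\rightarrow I$, where $V$ is a bounded-below complex in $\A$ and $V\rightarrow I$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We may suppose that $U$ and $I$ are concentrated in degrees $\geq 0$. For $s\geq 0$, we construct factorizations $U\rightarrow Y_s\rightarrow I$ of $u$ such that $Y_s\rightarrow I$ is a quasi-isomorphism, $Y_s^i\in\A$ for $i<s$, and $Y_s^i$ is injective for $i\geq s$. Start with $Y_0=I$.

Suppose that $Y_s$ is given. The cycle object $Z^s(Y_s)$ is an extension of $H^s(I)$ by a quotient of $Y_s^{s-1}$, so it is noetherian. Thus $\sigma_{\geq s}Y_s$ has cohomology in $\A$. Apply Lemma~\ref{lem:step}, shifted by $s$, to obtain a factorization
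$$\sigma_{\geq s}U\longrightarrow T\longrightarrow\sigma_{\geq s}Y_s.$$
The second map is a quasi-isomorphism, so the subobject $T^s\subseteq Y_s^s$ contains $Z^s(Y_s)$, and hence the image of $Y_s^{s-1}$. We may therefore splice $\sigma_{<s}Y_s$ with $T$ to form a complex $Y_{s+1}$. It comes with chain maps $U\rightarrow Y_{s+1}\rightarrow Y_s$, and the second is a quasi-isomorphism by the five lemma.

The factorizations through $Y_s$ and through $Y_{s+1}$ coincide in degrees $<s$. Let $V$ be the complex that agrees with $Y_s$ in degrees $<s$ for every $s$. It has the required properties.
\end{proof}

We now drop the standing assumption and prove Theorem~D.

\begin{thm}\label{thm:criterion}
Let $?$ be either $+$ or the empty symbol. The following conditions are equivalent.
\begin{enumerate}
\item $\Phi^?\colon\D^?(\A)\rightarrow\D^?_\A(\G)$ is an equivalence.
\item $\Phi^?$ is dense.
\item The standard pair is a pre-weight structure on $\D^?_\A(\G)$.
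\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by brutal truncation. Assume (3).

\emph{Step 1: the bounded-below case.} Proposition~\ref{prop:cofinal} with $U=0$ shows that $\Phi^+$ is dense.

Let $X$ and $Y$ be bounded-below complexes in $\A$, and let $j\colon Y\rightarrow I$ be an injective resolution. A morphism $X\rightarrow Y$ in $\D(\G)$ is given by a chain map $f\colon X\rightarrow I$. Applying Proposition~\ref{prop:cofinal} to $(f,j)\colon X\oplus Y\rightarrow I$, we obtain a roof $X\rightarrow V\leftarrow Y$ of complexes in $\A$ that represents this morphism. So $\Phi^+$ is full.

Faithfulness follows by a standard argument; compare \cite{Ric}. Suppose that $\Phi^+(\varphi)=0$ for $\varphi\colon X\rightarrow Y$, and let $g\colon Y\rightarrow Z$ be the map to the cone of $\varphi$. Then $\Phi^+(g)$ is a split monomorphism. By fullness, there is a morphism $r$ with $\Phi^+(rg)=\mathrm{Id}$. Since $\Phi^+$ reflects isomorphisms, $rg$ is invertible, and so $\varphi=0$.

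\emph{Step 2: the unbounded case.} A pre-weight structure on $\D_\A(\G)$ given by the standard pair restricts to one on $\D^+_\A(\G)$. Hence $\Phi^+$ is an equivalence by Step~1. We claim that $\Phi$ is bijective on $\Hom(X,Y)$ for all $X,Y\in\D(\A)$. By truncation triangles, the five lemma and Lemma~\ref{lem:minus}(1), it suffices to treat $X\in\D^+(\A)$ and $Y\in\D^-(\A)$.

By Lemma~\ref{lem:factor}(1) for $\D_\A(\G)$, any morphism $\Phi X\rightarrow\Phi Y$ factors through $\Phi B$ for some $B\in\D^b(\A)$. The two factors lie in the images of $\Phi^+$ and $\Phi^-$. This gives surjectivity.

Now let $\varphi\colon X\rightarrow Y$ satisfy $\Phi(\varphi)=0$. By Lemma~\ref{lem:factor}(1) for $\D(\A)$, write $\varphi$ as $X\xrightarrow{\alpha}B\xrightarrow{\beta}Y$ with $B$ bounded. Let $i\colon F\rightarrow B$ be the fibre of $\beta$, so that $F\in\D^-(\A)$. Then $\Phi(\alpha)$ factors through $\Phi(i)$. By the surjectivity just proved, $\Phi(\alpha)=\Phi(i\gamma)$ for some $\gamma\colon X\rightarrow F$. Since $\Phi^+$ is faithful, $\alpha=i\gamma$. Thus $\varphi=0$, and the claim holds.

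Finally, every object of $\D_\A(\G)$ is an extension of a bounded-below object and a bounded-above object. Both lie in the essential image of the fully faithful functor $\Phi$, so $\Phi$ is dense.
\end{proof}

When only $\Phi^+$ is an equivalence, the image of $\Phi$ can still be described.

\begin{cor}\label{cor:image}
Suppose that $\Phi^+$ is an equivalence.
\begin{enumerate}
\item For $X\in\D^+(\A)$ and $Y\in\D^-(\A)$, a morphism $\Phi X\rightarrow\Phi Y$ lies in the image of $\Phi$ if and only if it factors through an object of $\D^b_\A(\G)$.
\item An object $Z\in\D_\A(\G)$ lies in the essential image of $\Phi$ if and only if the connecting morphism $\tau_{>0}Z\rightarrow\Sigma\tau_{\leq 0}Z$ factors through an object of $\D^b_\A(\G)$.
\end{enumerate}
\end{cor}

\begin{proof}
In both statements, necessity is Lemma~\ref{lem:factor}(1) for $\D(\A)$. Conversely, the two factors of a factorization come from $\D^+(\A)$ and $\D^-(\A)$. This proves (1). For (2), form the fibre of their composite in $\D(\A)$.
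\end{proof}

\section{Dualities and finite global dimension}\label{sec:duality}

In this section, we verify the criterion in two situations. The first result is due to \cite{PS}; we include a short proof by way of Theorem~\ref{thm:criterion}.

\begin{prop}\label{prop:finite}
If $\G$ has finite global dimension $d$, then $\Phi$ is an equivalence.
\end{prop}

\begin{proof}
We first show that $\Hom(\U_{\geq d},\U_{\leq -1})=0$ in $\D_\A(\G)$. Let $Y\in\U_{\leq -1}$ have a resolution $I$ as in (G3). The cycle object $Z^{d-1}(I)$ is a $d$-th cosyzygy of $Z^{-1}(I)$, so it is injective. Hence $\tau_{\leq d-1}I$ is a direct summand of $I$, and is a K-injective complex isomorphic to $Y$. It receives no nonzero chain map from a complex concentrated in degrees $\geq d$.

Now let $Z\in\D_\A(\G)$. Choose an exact triangle $Z'\rightarrow\tau_{\leq d}Z\rightarrow Z''\rightarrow\Sigma Z'$ with $Z'\in\U_{\geq 0}$ and $Z''\in\U_{\leq -1}$. Since $\Hom(\Sigma^{-1}\tau_{>d}Z,Z'')=0$, the second morphism extends to $Z\rightarrow Z''$. By the octahedral axiom, the fibre of this extension lies in $\U_{\geq 0}$, being an extension of $\tau_{>d}Z$ by $Z'$. Thus (\ref{equ:dec}) holds, and Theorem~\ref{thm:criterion} applies.
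\end{proof}

A \emph{dualizing complex} on a noetherian scheme $\X$ is a bounded complex $\omega$ of injective quasi-coherent sheaves, with coherent cohomology, such that $\mathcal{O}_\X\rightarrow\mathcal{H}om(\omega,\omega)$ is a quasi-isomorphism. The functor $(-)^\dagger=\mathcal{H}om(-,\omega)$ is then a duality on complexes with coherent cohomology, and $Z\simeq Z^{\dagger\dagger}$; see \cite[Chapter~V, Proposition~2.1]{Har}.

Similarly, let $R$ be a Noether algebra over a commutative ring $K$ with a dualizing complex $\omega$. Then $(-)^\dagger=\Hom_K(-,\omega)$ is a duality between complexes of left and of right $R$-modules with finitely generated cohomology, because biduality can be checked over $K$.

The following result is Theorem~B. The duality transports brutal truncations from bounded-above complexes to bounded-below ones.

\begin{thm}\label{thm:dualizing}
In either of the two situations above, $\Phi^+$ is an equivalence.
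\end{thm}

\begin{proof}
Choose $m$ such that $\omega$ is concentrated in degrees $\geq -m$. Let $Z\in\D^+_\A(\G)$. Then $Z^\dagger$ is bounded above. By (G1), it is isomorphic to a bounded-above complex $V$ with noetherian terms. Dualizing the brutal truncation triangle of $V$, we get an exact triangle
$$(\sigma_{\leq -m}V)^\dagger\longrightarrow Z\longrightarrow B\longrightarrow\Sigma(\sigma_{\leq -m}V)^\dagger,\qquad B=(\sigma_{>-m}V)^\dagger.$$
Its first term lies in $\U_{\geq 0}$, and $B$ is bounded. By (G1) again, $B\in\U_{\geq 0}\ast\U_{\leq -1}$. The operation $\ast$ is associative, so
$$Z\in\U_{\geq 0}\ast\U_{\geq 0}\ast\U_{\leq -1}=\U_{\geq 0}\ast\U_{\leq -1}.$$
Now apply Theorem~\ref{thm:criterion}.
\end{proof}

Without a dualizing complex, $\Phi^+$ may fail to be an equivalence.

\begin{exm}\label{exm:bad}
Let $R$ be a commutative noetherian domain with maximal ideals $\mathfrak{m}_1,\mathfrak{m}_2,\dots$ such that each nonzero element lies in only finitely many of them. Suppose that $\Ext^{d_n}_R(R/\mathfrak{m}_n,R)\neq 0$ for integers $2\leq d_1<d_2<\cdots$.

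Nagata's regular domain of infinite dimension has these properties \cite[Appendix~A1, Example~1]{Nag}. So does the one-dimensional domain obtained by applying Hochster's construction \cite{Hoc} to countably many copies of the non-Gorenstein curve $k[x^3,x^4,x^5]$ at its singular point.

Choose a morphism $\delta\colon\bigoplus_n\Sigma^{-d_n}R/\mathfrak{m}_n\rightarrow R$ in $\D(R\Mod)$ with all components nonzero. Its cone $Z$ lies in $\U_{\geq 0}$, and $H^0(Z)=R$. Suppose that $Z$ is isomorphic to a complex $J$ of finitely generated modules, which we may take to start in degree $0$. The composite $R\rightarrow Z\rightarrow J^0$ is then a monomorphism that kills $\delta$.

Since $J^0$ is finitely generated, there is a homomorphism $J^0\rightarrow R$ whose restriction to $R$ is multiplication by some $t\neq 0$. So $t\delta=0$, and $t$ lies in every $\mathfrak{m}_n$. This is impossible. Hence $Z$ is not in the essential image of $\Phi^+$, and $\delta$ is not in its image. Thus $\Phi^+$ is neither dense nor full.
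\end{exm}

\section{Morphisms of infinite rank}\label{sec:rank}

In this section, we prove Theorem~A. By Lemma~\ref{lem:factor}, a morphism in $\D(\A)$ from a bounded-below complex to a bounded-above complex passes through a bounded one. This limits its size. We construct morphisms in $\D(\G)$ that exceed every such limit.

For $S\in\G$ and a complex $B$, let $\ell_n(B,S)$ denote the length of $\Hom_{\D(\G)}(B,\Sigma^nS)$ as a module over $\End_\G(S)$.

\begin{defn}
A \emph{testing sequence} in $\G$ consists of objects $S_n\in\G$ and integers $h(n)\geq 0$, for $n\geq 1$, such that:
\begin{enumerate}
\item[(T1)] $S_n$ has injective dimension at least $2n$;
\item[(T2)] for each $B\in\D^b(\A)$, we have $\ell_n(B,S_n)\leq h(n)$ for all sufficiently large $n$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:rank}
If $\G$ has a testing sequence, then $\Phi$ is neither full nor dense.
\end{prop}

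\begin{proof}
By (T1) and (G2), there are objects $M_n\in\A$ and nonzero morphisms $\eta_n\colon\Sigma^{-n}M_n\rightarrow\Sigma^nS_n$. By Lemma~\ref{lem:minus}(2), each $\eta_n$ factors through a morphism $\xi_n\colon\Sigma^{-n}M_n\rightarrow\Sigma^nN_n$, with $N_n\subseteq S_n$ noetherian. Put $r_n=h(n)+1$, and consider the complexes with zero differential
$$X=\bigoplus_{n\geq 1}\Sigma^{-n}M_n^{\oplus r_n}\in\D^+(\A),\qquad Y=\bigoplus_{n\geq 1}\Sigma^{n}N_n^{\oplus r_n}\in\D^-(\A).$$
These sums are coproducts in $\D(\G)$. So we have the diagonal morphism
$$f=\bigoplus_{n\geq 1}\xi_n^{\oplus r_n}\colon X\longrightarrow Y\qquad\text{in }\D(\G).$$

Suppose that $f$ comes from $\D(\A)$. By Lemma~\ref{lem:factor}(1), it is a composite $X\xrightarrow{\alpha}B\xrightarrow{\beta}Y$ with $B\in\D^b(\A)$. Fix $n$. For $1\leq j\leq r_n$, let $\alpha_j$ be the restriction of $\alpha$ to the $j$-th copy of $\Sigma^{-n}M_n$. Let $\beta_j\colon B\rightarrow\Sigma^nS_n$ be $\beta$ followed by the projection to the $j$-th copy of $\Sigma^nN_n$ and by the inclusion $N_n\subseteq S_n$. Then $\beta_j\alpha_j=\eta_n$, and $\beta_i\alpha_j=0$ for $i\neq j$.

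Consequently, the image of the $\End(S_n)$-linear map
$$\Hom(B,\Sigma^nS_n)\longrightarrow\Hom(\Sigma^{-n}M_n,\Sigma^nS_n)^{\oplus r_n},\qquad\varphi\mapsto(\varphi\alpha_j)_j,$$
contains the direct sum of $r_n$ copies of the nonzero module generated by $\eta_n$. Hence $\ell_n(B,S_n)\geq r_n>h(n)$ for every $n$, contrary to (T2).

So $\Phi$ is not full. By Theorem~\ref{thm:criterion}, it is not dense either.
\end{proof}

To find testing sequences, we need a growth bound that does not depend on $B$.

\begin{lem}\label{lem:growth}
Let $\Gamma$ be a left artinian ring, or a module-finite algebra over a commutative noetherian local ring $(K,\mathfrak{m})$. Put $S=\Gamma/\operatorname{rad}\Gamma$. Then there is a function $h$ such that each $B\in\D^b(\Gamma\fmod)$ satisfies $\ell_n(B,S)\leq h(n)$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
The module $S$ has finite length over its endomorphism ring. Computing with a resolution of $S$ by finitely generated free modules, we see that each $\ell_j(S,S)$ is finite. Put
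$$g(n)=\max_{0\leq j\leq n}\ell_j(S,S),\qquad h(n)=n\,g(2n).$$

If $B$ has cohomology of finite length, then it is a finite iterated extension of shifts of simple modules. Each simple module is a summand of $S$. So there is a constant $c$ with $\ell_n(B,S)\leq c\,g(n+c)$ for all $n\geq 0$, and this is at most $h(n)$ for $n\geq c$. This settles the artin case.

In the second case, let $B$ be arbitrary and let $x\in\mathfrak{m}$. Write $B/\!/x$ for the cone of $x\colon B\rightarrow B$. Since $x$ annihilates $S$, the map $\Hom(B/\!/x,\Sigma^nS)\rightarrow\Hom(B,\Sigma^nS)$ is surjective. Thus $\ell_n(B,S)\leq\ell_n(B/\!/x,S)$. Repeat this for a finite set of generators of $\mathfrak{m}$. The resulting Koszul complex has cohomology of finite length, and the preceding paragraph applies.
\end{proof}

We also use a standard fact about the rings in Lemma~\ref{lem:growth}: the left global dimension of $\Gamma$ equals the injective dimension of $S$. It follows from minimal projective resolutions, after completing $K$ in the second case.

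\begin{prop}\label{prop:testing}
Suppose that $\G$ has infinite global dimension. Then $\G$ has a testing sequence in each of the following cases.
\begin{enumerate}
\item For each $M\in\A$, the functor $\Ext^i_\G(M,-)$ vanishes for all large $i$.
\item $\G=R\Mod$, with $R$ left artinian.
\item $\G=R\Mod$, with $R$ a Noether algebra.
\item $\G=\Qcoh\X$, with $\X$ a noetherian scheme.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), take any objects $S_n$ satisfying (T1), and put $h=0$. In case (2), take $S_n=R/\operatorname{rad}R$ for all $n$, and use Lemma~\ref{lem:growth}.

In case (3), let $R$ be module-finite over the central noetherian subring $K$. Suppose first that $R_\mathfrak{p}$ has finite global dimension for every prime $\mathfrak{p}$ of $K$. For a finitely generated module $M$, the primes at which its $i$-th syzygy is projective form an open set. These sets increase with $i$ and cover $\operatorname{Spec}K$. By quasi-compactness, $M$ has finite projective dimension, and we are in case (1).

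Otherwise, some $\Gamma=R_\mathfrak{p}$ has infinite global dimension. Regard $S=\Gamma/\operatorname{rad}\Gamma$ as an $R$-module. For $B\in\D^b(\A)$, we have
\begin{align}\label{equ:local}
\Hom_{\D(\G)}(B,\Sigma^nS)\simeq\Hom_{\D(\Gamma\Mod)}(B_\mathfrak{p},\Sigma^nS),
\end{align}
and $\End_\G(S)=\End_\Gamma(S)$. Every finitely generated $\Gamma$-module is the localization of an object of $\A$. So $S$ has infinite injective dimension in $\G$. By Lemma~\ref{lem:growth}, the constant sequence $S_n=S$ is a testing sequence.

In case (4), suppose first that $\X$ is regular. Then each coherent sheaf is a perfect complex. Quasi-coherent cohomology on $\X$ vanishes in large degrees, so we are in case (1). Otherwise, choose a point $x$ such that $\Gamma=\mathcal{O}_{\X,x}$ is not regular. Let $S$ be the skyscraper sheaf at $x$ whose value is the residue field. It is quasi-coherent. The skyscraper functor is exact and right adjoint to the stalk functor, so (\ref{equ:local}) holds with $B_x$ in place of $B_\mathfrak{p}$. We conclude as in case (3).
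\end{proof}

We are now ready to prove Theorem~A.

\begin{thm}\label{thm:main}
Let $\G=\Qcoh\X$ for a noetherian scheme $\X$, or let $\G=R\Mod$ for a Noether algebra or a left artinian ring $R$. The following conditions are equivalent.
\begin{enumerate}
\item $\Phi$ is full.
\item $\Phi$ is dense.
\item $\Phi$ is an equivalence.
\item $\G$ has finite global dimension.
\end{enumerate}
For $\G=\Qcoh\X$, they hold if and only if $\X$ is regular of finite Krull dimension.
\end{thm}

\begin{proof}
Proposition~\ref{prop:finite} shows that (4) implies (3), and (3) implies both (1) and (2). If (4) fails, then (1) and (2) fail by Propositions~\ref{prop:testing} and~\ref{prop:rank}.

Suppose that $\X$ is regular of dimension $d$. The local-to-global spectral sequence gives $\Ext^i_\G(M,-)=0$ for every coherent $M$ and every $i>2d$. So (4) holds by (G2). Conversely, the stalk version of (\ref{equ:local}) shows that the global dimension of $\G$ bounds the global dimensions of all the local rings of $\X$. Thus (4) forces $\X$ to be regular of finite dimension.
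\end{proof}

\begin{rem}
The method reaches further rings. Proposition~\ref{prop:testing}(1) applies to any left noetherian ring of infinite global dimension whose finitely generated modules all have finite projective dimension.

Next, let $R$ be a countable left noetherian ring. Suppose that it has modules $S_n$ satisfying (T1), each of finite length over its endomorphism ring. List the objects of $\D^b(R\fmod)$ up to isomorphism as $B_1,B_2,\dots$. Each $\ell_n(B_i,S_n)$ is finite, and (T2) holds with $h(n)=\max_{i\leq n}\ell_n(B_i,S_n)$. So $\Phi$ is neither full nor dense for $R$.
\end{rem}

Our argument needs the finite lengths in (T2), and we have not been able to decide the following general case.

\begin{ques}\label{ques}
Is there a left noetherian ring of infinite global dimension for which $\Phi$ is full?
\end{ques}

\section{The failure of faithfulness}\label{sec:faithful}

In this section, we prove Theorem~C. The tool is Lemma~\ref{lem:factor}(2).

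Let $R$ be a commutative Gorenstein ring of finite Krull dimension, and put $\A=R\fmod$. Let $\mathcal{S}$ be its singularity category, that is, the Verdier quotient of $\D^b(\A)$ by the perfect complexes. We use two results of Buchweitz \cite[Chapter~4]{Buc}. Every maximal Cohen--Macaulay module is a module of cycles in an acyclic complex of finitely generated projective modules. Moreover, $\mathcal{S}$ is equivalent to the stable category of maximal Cohen--Macaulay modules; in particular, its Hom groups are finitely generated $R$-modules.

For a module $L$ and $r\in R$, let $L/\!/r$ be the cone of $r\colon L\rightarrow L$. Multiplication by $r$ on $L/\!/r$ is null-homotopic.

\begin{thm}\label{thm:unfaithful}
Let $\mathfrak{p}$ be a prime of $R$ such that $R_\mathfrak{p}$ is not regular. Suppose that $\mathfrak{p}$ lies in two different maximal ideals. Then there are complexes $X\in\D^+(\A)$ and $Y\in\D^-(\A)$ with disjoint supports such that
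$$\Hom_{\D(R\fmod)}(X,Y)\neq 0\quad\text{and}\quad\Hom_{\D(R\Mod)}(X,Y)=0.$$
\end{thm}

\begin{proof}
Let $\mathfrak{m}\neq\mathfrak{n}$ be maximal ideals containing $\mathfrak{p}$. Choose $t\in\mathfrak{m}$ and $s\in\mathfrak{n}$ with $t+s=1$. Let $B$ be a maximal Cohen--Macaulay module that is isomorphic to $R/\mathfrak{p}$ in $\mathcal{S}$. Since $R_\mathfrak{p}$ is not regular, $B_\mathfrak{p}$ has infinite projective dimension.

Write $B=Z^0$, where the $Z^i$ are the cycle modules of an acyclic complex $T$ of finitely generated projective modules. The exact sequences $0\rightarrow Z^i\rightarrow T^i\rightarrow Z^{i+1}\rightarrow 0$ give morphisms
$$e_n\colon\Sigma^{-n}Z^n\longrightarrow B,\qquad e'_n\colon B\longrightarrow\Sigma^nZ^{-n}\qquad(n\geq 1)$$
in $\D^b(\A)$, all invertible in $\mathcal{S}$. Put
$$X=\bigoplus_{n\geq 1}\Sigma^{-n-1}(Z^n/\!/t^n),\qquad Y=\bigoplus_{n\geq 1}\Sigma^{n}(Z^{-n}/\!/s^n).$$
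Each degree involves only finitely many summands. So $X\in\D^+(\A)$ and $Y\in\D^-(\A)$. Their supports lie in the disjoint sets $V(t)$ and $V(s)$.

In $\D(R\Mod)$, the complex $X$ is the coproduct of its summands, and $Y$ is the product of its summands. The group of morphisms from the $n$-th summand of $X$ to the $m$-th summand of $Y$ is killed by the comaximal elements $t^n$ and $s^m$. Hence $\Hom_{\D(R\Mod)}(X,Y)=0$.

Define $\alpha\colon X\rightarrow B$ and $\beta\colon B\rightarrow Y$ in $\D(R\Mod)$ by their components
\begin{align*}
\alpha_n&\colon\Sigma^{-n-1}(Z^n/\!/t^n)\longrightarrow\Sigma^{-n}Z^n\stackrel{e_n}\longrightarrow B,\\
\beta_n&\colon B\stackrel{e'_n}\longrightarrow\Sigma^nZ^{-n}\longrightarrow\Sigma^n(Z^{-n}/\!/s^n),
\end{align*}
where the unnamed arrows come from the cone triangles. The ring $R$ has a dualizing complex, namely an injective resolution of itself. So, by Theorem~\ref{thm:dualizing} and (G1), both $\alpha$ and $\beta$ come from morphisms in $\D(\A)$ with the same components. We keep the same names for these, and claim that $\beta\alpha\neq 0$ in $\D(\A)$.

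Suppose not. By Lemma~\ref{lem:factor}(2), $\beta$ factors through a morphism $\gamma\colon B\rightarrow B'$ in $\D^b(\A)$ with $\gamma\alpha=0$. The equation $\gamma\alpha_n=0$ says that $\gamma e_n$ is divisible by $t^n$. Passing to $\mathcal{S}$, we get
$$\gamma\in\bigcap_{n\geq 1}t^n\Hom_\mathcal{S}(B,B').$$
By Krull's intersection theorem, $c\gamma=0$ in $\mathcal{S}$ for some $c\in 1+tR$.

Each $\beta_n$ factors through $\gamma$, so $c\beta_n=0$ in $\mathcal{S}$. This says that $ce'_n$ is divisible by $s^n$ in $\mathcal{S}$. Since $e'_n$ is invertible there, we get
$$c\,\mathrm{Id}_B\in\bigcap_{n\geq 1}s^n\End_\mathcal{S}(B).$$
By Krull's theorem again, $c'c\,\mathrm{Id}_B=0$ in $\mathcal{S}$ for some $c'\in 1+sR$.

Now $c\notin\mathfrak{m}$ and $c'\notin\mathfrak{n}$, so $c'c\notin\mathfrak{p}$. Therefore $B_\mathfrak{p}$ vanishes in the singularity category of $R_\mathfrak{p}$, and so has finite projective dimension. This contradiction proves the claim.
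\end{proof}

\begin{exm}
Let $k$ be a field and let $R=k[t,\varepsilon]/(\varepsilon^2)$, the coordinate ring of a double line. By Theorem~\ref{thm:dualizing}, $\Phi^+$ is an equivalence, just as $\Phi^-$ is. By Theorems~\ref{thm:main} and~\ref{thm:unfaithful}, the functor $\Phi$ is neither full, nor dense, nor faithful. The proof of Theorem~\ref{thm:unfaithful} gives a nonzero morphism in $\D(R\fmod)$ from a complex supported at $t=0$ to a complex supported at $t=1$.
\end{exm}

\end{document}
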